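\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\theoremstyle{remark}
\newtheorem{exemple}[theo]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theo\makeatother
\newcommand\hypo[1]{\begin{center}\fbox{\parbox{0.85\textwidth}{\textbf{Hypothesis and notation.} \itshape #1}}\end{center}}
\def\C{\mathbb{C}} \def\Cx{\mathbb{C}^\times}
\def\ZC{\mathcal{Z}} \def\XC{\mathcal{X}} \def\YC{\mathcal{Y}}
\def\BC{\mathcal{B}} \def\OC{\mathcal{O}} \def\FG{\mathfrak{F}}
\def\Hb{\mathbf{H}} \def\Zb{\mathbf{Z}} \def\Pb{\mathbf{P}}
\def\reg{\mathrm{reg}} \def\eu{\mathbf{eu}}
\DeclareMathOperator\Irr{Irr} \DeclareMathOperator\Tr{Tr}
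\DeclareMathOperator\Hom{Hom} \DeclareMathOperator\val{val}

\begin{document}

\title{Calogero-Moser families and components of fixed point subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an element of finite order of the normalizer of a complex reflection group, acting on a Calogero-Moser space $\ZC_k$. We determine, by a character formula, the $\Cx$-fixed points of every irreducible component of $\ZC_k^\tau$. For regular $\tau$, this proves a conjecture of Bonnaf\'e. On the way we show that the normalization of the closure of every symplectic leaf of $\ZC_k^\tau$ is a Calogero-Moser space.
\end{abstract}

\maketitle

Let $W\subset\mathbf{GL}(V)$ be a finite complex reflection group and let $\ZC_k=\ZC_k(V,W)$ be its Calogero-Moser space with parameter $k$~\cite{EG}. Gordon~\cite{gordon} constructed a surjection $\varphi_k:\Irr(W)\to\ZC_k^{\Cx}$, whose fibers $\FG_p$ are the \emph{Calogero-Moser families}. Let $\tau$ be an element of finite order of the normalizer of $W$ which fixes $k$. For a $\tau$-stable $\chi\in\Irr(W)$, let $\tilde\chi$ be an extension of $\chi$ to $W\langle\tau\rangle$.

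If $\tau$ is \emph{regular}, that is, if it fixes a vector with trivial stabilizer in $W$, then $\ZC_k^\tau$ has a single component $(\ZC_k^\tau)_{\max}$ of maximal dimension. Bonnaf\'e proved the ``if'' part of the next statement, conjectured the converse, and checked it for symmetric groups~\cite[Theo.~A and Conj.~B]{regular}.

\begin{main}\label{A}
Let $\tau$ be regular and let $p\in\ZC_k^{\Cx}$ be fixed by $\tau$. Then $p\in(\ZC_k^\tau)_{\max}$ if and only if $\sum_{\chi\in\FG_p^\tau}|\tilde\chi(\tau)|^2\neq0$.
\end{main}

We obtain it from an exact formula, valid for every $\tau$ and every irreducible component. By~\cite{auto}, which extends~\cite{bellamy,losev}, a symplectic leaf of $\ZC_k^\tau$ is labelled by a pair $(P,q)$, once $\tau$ is suitably chosen in its coset $W\tau$. Here $P$ is the stabilizer of a vector of $V^\tau$ and $q$ is a zero-dimensional leaf of $\ZC_k(V_P,P)^\tau$ (see Section~\ref{sec:leaves}). Let $\XC$ be the closure of this leaf, and set
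$$E=(V^P)^\tau,\qquad N=\{w\in W\mid w(E)=E\text{ and }w(q)=q\}/P.$$

\begin{main}\label{B}
There are a parameter $l$ and a $\Cx$-equivariant Poisson morphism $\nu:\ZC_l(E,N)\to\XC$ which is the normalization of $\XC$.
\end{main}

This is~\cite[Conj.~B]{auto}, with one amendment: the condition $w(q)=q$ is absent there, and Example~\ref{ex:d5} shows that it is needed. Bonnaf\'e and Maksimau~\cite{BM} treated smooth $\ZC_k$ with $\tau\in\Cx W$. Bellamy, Maksimau and Schedler~\cite{BMS} treated wreath products with $\tau=1$. Further cases are listed in~\cite{auto}, which also mentions work in preparation by Bellamy and Chalykh that we have not seen.

Let $\eta\in\Irr(P)$ be the character of minimal $b$-invariant in the family of $q$. It is $\tau$-stable. For $\chi\in\Irr(W)^\tau$, put
$$\langle\chi,\eta\rangle_\tau=\frac1{|P|}\sum_{\sigma\in P\tau}\tilde\chi(\sigma)\overline{\tilde\eta(\sigma)}.$$
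The modulus of this number is independent of the chosen extensions.

\begin{main}\label{C}
Assume that $\XC$ is an irreducible component of $\ZC_k^\tau$, and let $p\in\ZC_k^{\Cx}$ be fixed by $\tau$. Then
$$\sum_{\chi\in\FG_p^\tau}|\langle\chi,\eta\rangle_\tau|^2=\sum_{\substack{\psi\in\Irr(N)\\ \nu(\varphi_l(\psi))=p}}\psi(1)^2.$$
In particular, $p\in\XC$ if and only if $\langle\chi,\eta\rangle_\tau\ne0$ for some $\chi\in\FG_p^\tau$.
\end{main}

Theorem~\ref{A} is the case $P=1$. For regular $\tau$, two more conjectures are made in~\cite{regular}. Conjecture~5.1 there asks for a $\Cx$-equivariant Poisson isomorphism $(\ZC_k^\tau)_{\max}\simeq\ZC_{\lambda(k)}(V^\tau,W^\tau)$, with $\lambda$ linear. Conjecture~5.2 assumes this, and predicts that $\sum_{\chi\in\FG_p^\tau}|\tilde\chi(\tau)|^2$ is the sum of the $\psi(1)^2$ over the matching family of $W^\tau$.

\begin{main}\label{D}
Let $\tau$ be regular.
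\begin{itemize}
\item[(a)] The normalization of $(\ZC_k^\tau)_{\max}$ is $\ZC_{\lambda(k)}(V^\tau,W^\tau)$, for an explicit linear map $\lambda$.
\item[(b)] If $(\ZC_k^\tau)_{\max}$ is normal, then both conjectures hold, with the isomorphism $\nu^{-1}$.
\item[(c)] It is normal for all $k$ if no irreducible factor of $W$ is one of
$$G(2,2,4),\ G(3,3,3),\ G_{25},\ G_{28},\ G_{30},\ G_{31},\ G_{32},\ G_{33},\ G_{35},\ G_{36},\ G_{37}.$$
\end{itemize}
\end{main}

We do not settle normality for these eleven groups; we only reduce it to finitely many questions at $k=0$. Theorems~\ref{A}, \ref{B} and~\ref{C} have no exceptions.

Theorem~\ref{B} is reduced to the case $\dim E=1$ by an \'etale form of the isomorphism of Bezrukavnikov and Etingof~\cite{BE}. For Theorem~\ref{C}, we compute a twisted trace on a bimodule at the origin and at the generic point. This develops the idea, used in~\cite[\S4]{regular} on Verma modules, that an operator with non-zero trace must fix one of the eigenspaces it permutes.

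\medskip
\noindent\textbf{General notation.} Varieties are complex and reduced. If a finite group $G$ acts linearly on $U$, then $G_F$ is the pointwise stabilizer of $F\subset U$, and $U_G$ is the $G$-stable complement of $U^G$. We identify $(U^G)^*$ with $(U^*)^G$.

\section{Set-up}

The group $N$ need not be generated by reflections, so we begin in a slightly wider setting.

\hypo{In this section, $G\subset\mathbf{GL}(U)$ is a finite group and $\BC$ is a finite $G$-stable set of hyperplanes of $U$. Intersections of members of $\BC$, including $U$, are called flats. We assume that $U^g$ is a flat for all $g\in G$.}

By Steinberg's theorem, this holds for a reflection group and its reflecting hyperplanes. We write $U_\reg$ for the complement of the union of the members of $\BC$.

\subsection{Cherednik algebras}
For $L\in\BC$, let $\alpha_L$ be a linear form with kernel $L$. The group $G_L$ is cyclic, of order $e_L\ge1$. A \emph{parameter} is a $G$-invariant family of complex numbers $k=(k_{L,i})$, where $L\in\BC$ and $0\le i<e_L$. Put
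$$\kappa_L=\sum_{i}k_{L,i}\sum_{g\in G_L}\det(g)^ig,\qquad D_y=y-\sum_{L\in\BC}\frac{\langle y,\alpha_L\rangle}{\alpha_L}\kappa_L\quad(y\in U).$$
The algebra $\Hb_k=\Hb_k(U,G)$ is the subalgebra of $\C[U_\reg\times U^*]\rtimes G$ generated by $\C[U]$, $G$ and the $D_y$. This is the Dunkl realization of the rational Cherednik algebra at $t=0$, with the conventions of~\cite{regular}.

Adding scalars to the $\kappa_L$ amounts to translating $U_\reg\times U^*$ by a closed invariant $1$-form. It changes only the embedding of $\Hb_k$. In particular, hyperplanes with $e_L=1$ do not affect the algebra.

Let $\Zb_k$ be the center of $\Hb_k$ and $\ZC_k=\ZC_k(U,G)$ its spectrum. We call \emph{order} the degree in the variables $y\in U$, and \emph{symbol} the part of highest order. We use the following standard facts (see~\cite{EG,BR}, and~\cite[\S4]{unip} for groups not generated by reflections).
\begin{itemize}
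\item[(H1)] The $D_y$ commute, and so generate a copy of $\C[U^*]$. Multiplication gives $\C[U]\otimes\C G\otimes\C[U^*]\simeq\Hb_k$. For the order filtration, $\operatorname{gr}\Hb_k=\C[U\times U^*]\rtimes G$ and $\operatorname{gr}\Zb_k=\C[U\times U^*]^G$.
\item[(H2)] $\Zb_k$ is a normal domain, finite over its subalgebra $\Pb=\C[U]^G\otimes\C[U^*]^G$. It is a Poisson subalgebra of $\C[U_\reg\times U^*]^G$, and each factor of $\Pb$ is Poisson commutative. The part of $\ZC_k$ above $U_\reg/G$ is $(U_\reg\times U^*)/G$.
\item[(H3)] The grading with $U^*$, $G$, $U$ in degrees $1$, $0$, $-1$ gives the $\Cx$-action. The function $\eu(v,\xi)=\langle v,\xi\rangle$ lies in $\Zb_k$, and $\{\eu,f\}=\deg(f)f$ for homogeneous $f$.
\end{itemize}
If all members of $\BC$ contain a subspace $F\subset U^G$ with $G$-stable complement $U'$, then $\ZC_k(U,G)=F\times F^*\times\ZC_k(U',G)$.

Suppose that $\dim U=1$, $\BC=\{0\}$ and $|G|=e$. Let $x,y$ be dual coordinates, and put $u=x^e$ and $h=xy$. A direct computation gives $x^eD_y^e=\prod_i(h-ek_i)$, so
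\begin{equation}\label{eq:cyclic}
\Zb_k=\C\Bigl[u,\ h,\ u^{-1}\prod_{i=0}^{e-1}(h-ek_i)\Bigr].
\end{equation}

\subsection{Families}
Let $I_\chi$ be a module affording $\chi\in\Irr(G)$. Left multiplication by $\C[U]$ and right multiplication by $\C[U^*]$ make $\Hb_k$ a free $\C[U\times U^*]$-module. Its fiber at the origin is $\C G=\bigoplus_\chi\operatorname{End}(I_\chi)$. An element $f\in\Zb_k$ acts on the summand $\chi$ by a scalar $f(\varphi_k(\chi))$. This defines the surjection $\varphi_k$ from $\Irr(G)$ to $\ZC_k^{\Cx}$, which is the fiber of $\ZC_k$ above $0\in U/G\times U^*/G$. The number
$$c_\chi(k)=\eu(\varphi_k(\chi))=\frac1{\chi(1)}\sum_{L\in\BC}\chi(\kappa_L)$$
is linear in $k$.

The \emph{$b$-invariant} of $\chi$ is the least $b$ such that $\chi$ occurs in $\mathrm S^b(U)$. We need the following result of Bonnaf\'e and Rouquier~\cite[Theo.~7.4.1]{BR}.
\begin{itemize}
\item[(H4)] If $G$ is a reflection group, each family has a unique member of minimal $b$-invariant $b$, and this member occurs exactly once in $\mathrm S^b(U)$.
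\end{itemize}

\subsection{Localization}
Let $F$ be a flat, and let $U(F)$ be the complement of the hyperplanes of $\BC$ not containing $F$. We equip $G_F$ with the hyperplanes containing $F$, and write $\ZC_k(U,G_F)^\circ$ for the part of $\ZC_k(U,G_F)$ above $U(F)/G_F$. Stabilizers of points of $U(F)$ lie in $G_F$. Hence $U(F)/G_F\to U/G$ is \'etale, and its fiber product with $U$ is $G\times_{G_F}U(F)$. The next lemma is a variant of~\cite[Theo.~3.2]{BE}.

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(a)] The quotient map $(U_\reg\times U^*)/G_F\to(U_\reg\times U^*)/G$ extends to a morphism $\rho_F:\ZC_k(U,G_F)^\circ\to\ZC_k(U,G)$, which is the base change of $U(F)/G_F\to U/G$.
\item[(b)] Let $z'\in\ZC_k(U,G_F)^\circ$ lie above $v\in F\cap U(F)$. Let $Y$ be a finite dimensional $\Hb_k$-module on which $\Zb_k$ acts through $\rho_F(z')$. On the generalized eigenspace $Y_v$ of $\C[U]$, the action of $\C[U]\rtimes G_F$ extends to an action of $\Hb_k(U,G_F)$ whose center acts through $z'$.
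\end{itemize}
\end{lem}

\begin{proof}
Let $S=\C[U(F)]^{G_F}$ and $\tilde\Hb=S\otimes_{\C[U]^G}\Hb_k$. By flatness, the center of $\tilde\Hb$ is $S\otimes_{\C[U]^G}\Zb_k$. Let $\epsilon\in S\otimes_{\C[U]^G}\C[U]$ be the idempotent of the component $1\times U(F)$. Its $G$-conjugates are orthogonal with sum $1$. So multiplication by $\epsilon$ identifies the centers of $\tilde\Hb$ and $\epsilon\tilde\Hb\epsilon$.

We have $\epsilon g\epsilon=0$ for $g\notin G_F$, so $\epsilon\tilde\Hb\epsilon$ is a subalgebra of $\C[U_\reg\times U^*]\rtimes G_F$. If $L\not\supset F$, then $G_L\cap G_F=1$. Thus $\epsilon D_y\epsilon$ differs from the Dunkl element of $G_F$ by an element of $\C[U(F)]$. It follows that $\epsilon\tilde\Hb\epsilon$ contains $\C[U(F)]\otimes_{\C[U]}\Hb_k(U,G_F)$. Both algebras have associated graded $\C[U(F)\times U^*]\rtimes G_F$, so they are equal. Taking centers gives (a).

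For (b), let $S$ act on $Y$ by evaluation at $v$. Then $Y$ is an $\tilde\Hb$-module and $\epsilon Y=Y_v$.
\end{proof}

The map $\rho_F$ is \'etale and is determined on a dense open set. So it is Poisson, $\Cx$-equivariant, transitive for nested flats, and equivariant for all linear automorphisms preserving the data.

\section{Symplectic leaves}\label{sec:leaves}

\hypo{From now on, $W\subset\mathbf{GL}(V)$ is a reflection group with its reflecting hyperplanes, $k$ is a parameter, and $\tau$ is an element of finite order normalizing $W$ and fixing $k$. We write $\Hb_k$, $\Zb_k$, $\ZC_k$, $\Pb$ for the objects attached to $(V,W)$.}

The bracket of two functions on $\ZC_k^\tau$ is computed on $\tau$-invariant lifts. There are finitely many symplectic leaves. Their closures are the irreducible closed Poisson subvarieties, and they include the irreducible components~\cite[\S2]{auto}. A point of $\ZC_k^\tau$ is \emph{$\tau$-cuspidal} if all brackets vanish there. Such a point is $\Cx$-fixed by (H3). Isolated points are $\tau$-cuspidal.

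\subsection{The subvariety attached to a cuspidal point}
Let $P$ be the stabilizer of a vector of $V^\tau$, and let $q$ be a $\tau$-cuspidal point of $\ZC_k(V_P,P)^\tau$. Put $E=(V^P)^\tau$, so that $W_E=P$. Let $\Sigma$ be the setwise stabilizer of $E$ in $W$. It normalizes $P$. If $w\in\Sigma$, then $w\tau w^{-1}\tau^{-1}$ fixes $E$ pointwise, so $w$ normalizes $P\tau$. Let $\Sigma_q$ be the stabilizer of $q$ in $\Sigma$, and put $N=\Sigma_q/P$.

Let $\BC$ be the set of hyperplanes $H\cap E$, where $H$ is a reflecting hyperplane not containing $E$. Then $(E,N,\BC)$ satisfies the hypothesis of Section~1, and $E_\reg=\{v\in E\mid W_v=P\}$. We have
$$\ZC_k(V,P)=V^P\times V^{*P}\times\ZC_k(V_P,P).$$
With $\rho=\rho_{V^P}$, we define
$$j:E_\reg\times E^*\longrightarrow\ZC_k^\tau,\qquad j(v,\xi)=\rho(v,\xi,q),$$
and we let $\XC$ be the closure of the image of $j$.

\begin{lem}\label{lem:j}
\begin{itemize}
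\item[(a)] The fibers of $j$ are the $N$-orbits.
\item[(b)] The map $j^*$ is graded, and it is Poisson on $\tau$-invariant functions. Moreover $j^*\eu=\eu+\eu(q)$, and $j^*f=f|_E$ for $f\in\C[V]^W$.
\item[(c)] If $f\in\Zb_k$ has order $d$ and symbol $\bar f$, then $j^*f$ has order at most $d$, and its part of order $d$ is $\bar f|_{E\times E^*}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The map $j$ is $N$-invariant because $\rho$ is $\Sigma$-invariant. Suppose that $j(v,\xi)=j(v',\xi')$. Then $v'=w(v)$ for some $w\in W$, which normalizes $P$. The element $w\tau w^{-1}\tau^{-1}$ fixes $v'$, so it lies in $P$, and $w\in\Sigma$. By Lemma~\ref{lem:local}(a), $\rho$ is injective on the fiber above $v'$. Hence $w(v,\xi,q)=(v',\xi',q)$.

(b) The bracket on $\ZC_k(V,P)$ is the sum of those of $V^P\times V^{*P}$ and $\ZC_k(V_P,P)$. Evaluate it on $\tau$-invariant functions at $(v,\xi,q)$. The first term gives the bracket of $E\times E^*$, and the second vanishes by cuspidality. The other claims hold because $q$ is $\Cx$-fixed and lies above $0$.

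(c) Write $\rho^*f=\delta^{-1}\sum_if_iz_i$. Here $\delta\in\C[V]^P$ is invertible on $V(V^P)$, $f_i\in\C[V^P\times V^{*P}]$, $z_i\in\Zb_k(V_P,P)$, and the orders of $f_i$ and $z_i$ have sum at most $d$. If $z_i$ has positive order, then $f_iz_i(q)$ has order less than $d$, and the symbol of $z_i$ vanishes at the origin. Otherwise $z_i\in\C[V_P]^P$ and $z_i(q)=z_i(0)$.
\end{proof}

\subsection{Description of the leaves}
By Lemma~\ref{lem:j}, $\XC$ is the closure of a leaf of dimension $2\dim E$. The converse is part of~\cite[Theo.~A]{auto}; we prove it in our notation. Recall that all elements of $W\tau$ act in the same way on $\ZC_k$.

\begin{prop}\label{prop:leaves}
Up to replacing $\tau$ by an element of $W\tau$, every leaf closure in $\ZC_k^\tau$ is of the form $\XC$. It is an irreducible component if and only if $q$ is isolated in $\ZC_k(V_P,P)^\tau$.
\end{prop}

\begin{proof}
Let $\YC$ be a leaf closure. Choose $z\in\YC$ above the orbit of a vector $v$ for which $P=W_v$ has minimal order. This orbit is $\tau$-stable, so we may assume that $\tau(v)=v$. The unique $z'\in\rho^{-1}(z)$ above $v$ is then $\tau$-fixed.

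The map $\rho$ induces an \'etale Poisson map from an open subset of $E\times E^*\times\ZC_k(V_P,P)^\tau$ to $\ZC_k^\tau$. Take a component through $z'$ of the preimage of $\YC$. Its closure is Poisson, hence stable under translations by $E\times E^*$. So it equals $E\times E^*\times\YC_0$, with $\YC_0$ irreducible and Poisson.

By minimality of $|P|$, the variety $\YC_0$ lies above $0\in V_P/P$. Thus $\C[\YC_0]$ is finite over the image of $\C[V_P^*]^P$, which is Poisson commutative. The bracket of $\YC_0$ therefore vanishes. So all points of $\YC_0$ are $\tau$-cuspidal, hence $\Cx$-fixed, and $\YC_0$ is a single point $q$. The last assertion follows from \'etaleness.
\end{proof}

\section{Normalization}

\subsection{Rank one}
Assume here that $\dim E=1$, and let $e=|N|$. With $u$ and $h$ as in~\eqref{eq:cyclic}, we have $j^*\Zb_k\subset\C[u^{\pm1},h]$.

\begin{prop}\label{prop:rank1}
The normalization $R$ of $j^*\Zb_k$ is $\C[u,h,u^{-1}\prod_{i=0}^{e-1}(h-a_i)]$, for a unique multiset of complex numbers $a_i$.
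\end{prop}

\begin{proof}
By Lemma~\ref{lem:j}, $j^*\Zb_k$ is a Poisson subalgebra of its fraction field $\C(u,h)$. The normalization of a Poisson domain is Poisson~\cite{kaledin}, so $R$ is stable under the bracket. It contains $h$. It contains $u$, since some power of $u$ is the restriction of an element of $\C[V]^W$. For polynomials $f$ and $g$ in $h$, we have
\begin{equation}\label{eq:bracket}
\{u^{-r}g,u^{-m}f\}=e\,u^{-r-m}(rgf'-mg'f).
\end{equation}

Choose a homogeneous element of $\C[V^*]^W$ whose restriction to $E^*$ is $y^{re}$, with $r\ge1$. By Lemma~\ref{lem:j}, its image under $j^*$ is $\gamma=u^{-r}g(h)$, with $g$ monic of degree $re$. The image $u^{-m}f(h)$ of any homogeneous element of $\C[V^*]^W$ Poisson commutes with $\gamma$. By~\eqref{eq:bracket}, its $r$-th power is a scalar multiple of $\gamma^m$. So $R$ is integral over $\C[u,\gamma]$, by (H2).

We claim that $r$ divides the multiplicity $s$ of each root $a$ of $g$. Write $g=(h-a)^sg_1$, and write $s/r=s_0/r_0$ in lowest terms. Let $\val$ be the monomial valuation of $\C(u,h)$ with $\val(u)=s_0$ and $\val(h-a)=r_0$. Then $\val(\gamma)=0$, so $\val$ is non-negative on $R$. Choose integers $i,m\ge0$ with $ir_0-ms_0=1$, and put $t=u^{-m}(h-a)^ig_1^m$. Then
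$$t^r=\gamma^m(h-a)^{ir-ms}g_1^{m(r-1)}\in R,$$
so $t\in R$. Since $ir-ms\neq0$, formula~\eqref{eq:bracket} gives
$$0\le\val\{\gamma,t\}=r_0(s+i-1)-s_0(r+m)=1-r_0.$$
Thus $r_0=1$, as claimed.

Hence $g=g_0^r$ with $g_0$ monic of degree $e$, and $u^{-1}g_0\in R$. The ring $\C[u,h,u^{-1}g_0]$ is normal by~\eqref{eq:cyclic}, and $R$ is integral over it with the same fraction field. So they are equal. Finally, $u^{-1}g_0\C[h]$ is the part of $R$ of degree $-e$, which determines $g_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We return to arbitrary $E$. Let $L\in\BC$ and $Q=W_L$. Then $\tau$ normalizes $Q$, we have $(V^Q)^\tau=L$, and $E=L\oplus E'$ where $E'=E\cap V_Q$ is a line. The construction of Section~\ref{sec:leaves} applies to $(P,q)$ inside $(V_Q,Q)$. It yields the space $E'$, the group $N_L$ and a map $j'$.

Let $a_0,\dots,a_{e_L-1}$ be the numbers given by Proposition~\ref{prop:rank1} for $j'$, and put $l_{L,i}=a_i/e_L$. The multiset of the $a_i$ depends only on the $N$-orbit of $L$. We number it in any way which is constant on orbits, and obtain a parameter $l$ for $(E,N,\BC)$.

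By Proposition~\ref{prop:leaves}, Theorem~\ref{B} follows from the next statement.

\begin{theo}\label{theo:nor}
The map $j$ induces a morphism $\nu:\ZC_l(E,N)\to\XC$, which is $\Cx$-equivariant, Poisson, and is the normalization of $\XC$. On $\Pb$, the map $\nu^*$ is the restriction
$$\C[V]^W\otimes\C[V^*]^W\longrightarrow\C[E]^N\otimes\C[E^*]^N\subset\Zb_l(E,N).$$
\end{theo}

\begin{proof}
Let $f\in\Zb_k$. Then $j^*f$ is a rational function on $\ZC_l(E,N)$, regular above $E_\reg/N$. Fix $L\in\BC$. By transitivity, $j=\rho_{V^Q}\circ(\mathrm{id}_{L\times L^*}\times j')$. Moreover $E(L)\subset V(V^Q)$. So Proposition~\ref{prop:rank1} and~\eqref{eq:cyclic} give
$$j^*f\in\C[E(L)]^{N_L}\cdot\C[L\times L^*]\cdot\Zb_l(E',N_L)=\C[\ZC_l(E,N_L)^\circ].$$
By Lemma~\ref{lem:local} for $(E,N,\BC)$, the function $j^*f$ is therefore regular on the image of the \'etale map $\rho_L$, that is, above the image of $E(L)$ in $E/N$. The union of $E_\reg$ and the $E(L)$ has a complement of codimension at least $2$ in $E$. As $\ZC_l(E,N)$ is normal and finite over $E/N\times E^*/N$, we get $j^*f\in\Zb_l(E,N)$. This defines $\nu$.

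The description of $\nu^*$ on $\C[V]^W$ is in Lemma~\ref{lem:j}(b). Let $f\in\C[V^*]^W$ be a form of degree $d$. By Lemma~\ref{lem:j}, the difference between $\nu^*f$ and the element $f|_{E^*}$ of $\Hb_l(E,N)$ has degree $-d$ and order less than $d$. By (H1), it is zero.

It follows that $\nu$ is finite. It is birational onto $\XC$, equivariant and Poisson by Lemma~\ref{lem:j}, and its source is normal.
\end{proof}

\section{Twisted traces}

\hypo{In this section, $\XC$ is an irreducible component of $\ZC_k^\tau$. Thus $q$ is isolated in $\ZC_k(V_P,P)^\tau$.}

Let $\eta$ be the member of the family of $q$ with minimal $b$-invariant $b$. We take for $I_\eta$ the $\eta$-isotypic component of $\mathrm S^b(V_P)$. By (H4), it is irreducible and stable under $\tau$ and $\Sigma_q$. This fixes an extension $\tilde\eta$, whose restriction to $P\tau$ is invariant under conjugation by $\Sigma_q$.

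\subsection{Verma modules}
Write $\Hb_P=\Hb_k(V_P,P)$, and consider
$$\Delta=\Hb_P\otimes_{\C[V_P^*]\rtimes P}I_\eta,\qquad \nabla=I_\eta^*\otimes_{\C[V_P]\rtimes P}\Hb_P,$$
where polynomials act on $I_\eta$ and $I_\eta^*$ by evaluation at $0$.

\begin{lem}\label{lem:verma}
\begin{itemize}
\item[(a)] The supports of $\Delta$ and $\nabla$ in $\ZC_k(V_P,P)$ contain no $\tau$-fixed point other than $q$.
\item[(b)] If $\sigma\in P\tau$ and $\tilde\eta(\sigma)\ne0$, then $V^\sigma=E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The module $\Delta$ is non-negatively graded and generated by its degree $0$ part $I_\eta$. So a central element $f$ of degree $\le0$ acts on it by the scalar $f(q)$. If $z$ is in the support, then $f(z)=f(q)$ for all such $f$, and hence $q\in\overline{\Cx\cdot z}$. If $z$ is $\tau$-fixed, this orbit closure lies in $\ZC_k(V_P,P)^\tau$, so $z=q$. For $\nabla$, reverse the degrees.

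(b) Since $V^\sigma=E\oplus(V_P)^\sigma$, suppose that $\sigma$ fixes a non-zero $v\in V_P$. The fiber of $\Delta=\C[V_P]\otimes I_\eta$ at $v$ is $I_\eta$. It is a direct sum of generalized eigenspaces for the center, indexed by points above $v$. The element $\sigma$ permutes them, and by (a) it fixes none. So $\tilde\eta(\sigma)=0$.
\end{proof}

\subsection{A bimodule}
Put $\OC=\C[E\times E^*]$ and
$$M=I_\eta^*\otimes_{\C P}\bigl(\C[E]\otimes_{\C[V]}\Hb_k\otimes_{\C[V^*]}\C[E^*]\bigr)\otimes_{\C P}I_\eta.$$
By (H1), $M$ is a free $\OC$-module of finite rank. The algebra $\Zb_k$ acts $\OC$-linearly, with $\Pb$ acting through the restriction map $\Pb\to\OC$. The diagonal action of $\tau$ has finite order, is $\OC$-linear, and is semilinear for $\Zb_k$.

The fiber of $M$ at the origin is
$$M(0)=I_\eta^*\otimes_{\C P}\C W\otimes_{\C P}I_\eta=\bigoplus_{\chi\in\Irr(W)}\operatorname{End}\bigl(\Hom_P(I_\eta,I_\chi)\bigr).$$
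If $\chi$ is $\tau$-stable, the trace of $\tau$ on $\Hom_P(I_\eta,I_\chi)$ is $\langle\chi,\eta\rangle_\tau$. Hence, for $f\in\Zb_k$,
\begin{equation}\label{eq:origin}
\Tr(\tau f,M(0))=\sum_{\chi\in\Irr(W)^\tau}|\langle\chi,\eta\rangle_\tau|^2f(\varphi_k(\chi)).
\end{equation}

\begin{lem}\label{lem:total}
We have $\Tr(\tau,M(0))=|N|$.
\end{lem}

\begin{proof}
Averaging over $P\times P$, the trace is
$$\frac1{|P|^2}\sum_{\sigma,\sigma'\in P\tau}\overline{\tilde\eta(\sigma)}\,\tilde\eta(\sigma')\;\#\{w\in W\mid\sigma=w\sigma'w^{-1}\}.$$
By Lemma~\ref{lem:verma}(b), only the elements $w\in\Sigma$ contribute. So the trace is
$$\frac1{|P|}\sum_{w\in\Sigma}\ \frac1{|P|}\sum_{\sigma\in P\tau}\overline{\tilde\eta(w\sigma w^{-1})}\,\tilde\eta(\sigma).$$
The inner average is the trace of $\tau$ on the space of $P$-maps from the twist of $I_\eta$ by $w$ to $I_\eta$. If $w\notin\Sigma_q$, the two modules lie in different families, so this space is zero. If $w\in\Sigma_q$, the average is $1$ by the invariance of $\tilde\eta$.
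\end{proof}

\begin{lem}\label{lem:support}
Let $z\in\ZC_k^\tau$ lie in the support of $M$ and above the image of $E_\reg$ in $V/W$. Then $z\in\XC$.
\end{lem}

\begin{proof}
Let $\mathfrak m_z\subset\Zb_k$ be the ideal of $z$, and put $Y=\Hb_k/\mathfrak m_z\Hb_k$. The finite dimensional $\C[E]$-module $M/\mathfrak m_zM$ is non-zero, so it has a non-zero fiber at some $v\in E$. This $v$ lies under $z$, hence $v\in E_\reg$. With $\mathfrak m_v\subset\C[V]$ the ideal of $v$, it follows that $\eta$ occurs in $Y/\mathfrak m_vY=Y_v/\mathfrak m_vY_v$.

Let $z'=(v,\xi,z_0)$ be the unique point of $\rho^{-1}(z)$ above $v$. It is $\tau$-fixed, so $\xi\in E^*$ and $\tau(z_0)=z_0$. By Lemma~\ref{lem:local}(b), $Y_v$ is an $\Hb_P$-module on which the center acts through $z_0$. Since $V_P^*\subset\mathfrak m_v$, we have
$$\nabla\otimes_{\Hb_P}Y_v=I_\eta^*\otimes_{\C P}(Y_v/V_P^*Y_v)\ne0.$$
So $z_0$ is in the support of $\nabla$. Lemma~\ref{lem:verma}(a) gives $z_0=q$, that is, $z=j(v,\xi)$.
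\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $\Lambda$ be the image of $\Pb$ in $\OC$, let $K$ be its fraction field, and let $\bar K$ be an algebraic closure of $K$. The ring $\OC$ is finite over $\Lambda$; let $K'$ be its fraction field. By Theorem~\ref{theo:nor}, $\C[\XC]$ and $\Zb_l(E,N)$ are also finite extensions of $\Lambda$, with the same fraction field $\C(\XC)$.

Decompose $\bar K\otimes_\Lambda M=\bigoplus_zM_z$ into generalized eigenspaces for $\Zb_k$. Here $z$ runs over the $\Pb$-algebra maps $\Zb_k\to\bar K$. The element $\tau$ permutes the summands. If it fixes $z$, then it preserves the filtration of $M_z$ by the powers of the ideal of $z$. So, for $f\in\Zb_k$,
$$\Tr_K(\tau f,K\otimes_\Lambda M)=\sum_{\tau(z)=z}z(f)\Tr(\tau,M_z).$$

Suppose that $\tau(z)=z$ and $M_z\ne0$. The kernel of $z$ defines an irreducible subvariety of $\ZC_k^\tau$ in the support of $M$. This subvariety dominates $\operatorname{Spec}\Lambda$, so it has dimension $2\dim E$. By Lemma~\ref{lem:support} it is contained in $\XC$, hence equal to $\XC$. Thus only the $K$-embeddings $z:\C(\XC)\to\bar K$ contribute to the sum.

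These embeddings are Galois conjugate over $K$. The eigenvalues of $\tau$ lie in $\C\subset K$, so $t=\Tr(\tau,M_z)$ is a complex number independent of the embedding. Therefore
$$\Tr_K(\tau f,K\otimes_\Lambda M)=t\,\Tr_{\C(\XC)/K}(\nu^*f).$$

Now let $M'=\Hb_l(E,N)$, which is also a free $\OC$-module. The space $K\otimes_\Lambda M'$ has some dimension $t'>0$ over $\C(\XC)$, so
$$\Tr_K(\nu^*f,K\otimes_\Lambda M')=t'\,\Tr_{\C(\XC)/K}(\nu^*f).$$
Put $c=t/t'$. By transitivity of traces, the polynomial
$$\theta=\Tr_\OC(\tau f,M)-c\,\Tr_\OC(\nu^*f,M')\in\OC$$
satisfies $\Tr_{K'/K}(\theta)=0$. The homotheties of $E\times E^*$ preserve $K$ and commute with $\Tr_{K'/K}$. So each homogeneous component of $\theta$ has trace zero, and in particular $\theta(0)=0$. By~\eqref{eq:origin}, this reads
\begin{equation}\label{eq:main}
\sum_{\chi\in\Irr(W)^\tau}|\langle\chi,\eta\rangle_\tau|^2f(\varphi_k(\chi))=c\sum_{\psi\in\Irr(N)}\psi(1)^2f(\nu(\varphi_l(\psi))).
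\end{equation}

Taking $f=1$ and using Lemma~\ref{lem:total}, we get $c=1$. Taking $f$ equal to $1$ at $p$ and to $0$ at the other $\Cx$-fixed points, we get the formula of Theorem~\ref{C}.

Finally, $\nu$ is finite, surjective and equivariant, so $\nu\circ\varphi_l$ maps $\Irr(N)$ onto $\XC^{\Cx}$. Hence the right-hand side of the formula is non-zero exactly when $p\in\XC$.\qed

\medskip
The formula also computes $l$. For $a\in\C$, let $[a]$ be the Dirac measure at $a$.

\begin{coro}\label{coro:parameter}
Let $L\in\BC$ and $Q=W_L$. Then
$$\sum_{i=0}^{e_L-1}[e_Ll_{L,i}]=\sum_{\chi\in\Irr(Q)^\tau}|\langle\chi,\eta\rangle_\tau|^2\,[c_\chi(k)-c_\eta(k)],$$
where $c_\chi$ and $c_\eta$ are computed for the groups $Q$ and $P$.
\end{coro}

\begin{proof}
Apply~\eqref{eq:main} to $(V_Q,Q)$, with $f$ a polynomial in $\eu$. We have $\nu^*\eu=h+c_\eta(k)$ by Lemma~\ref{lem:j}(b). The values of $h$ at the points $\varphi_l(\psi)$, for $\psi\in\Irr(N_L)$, are the $e_Ll_{L,i}$.
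\end{proof}

\section{Regular automorphisms}

\hypo{In this section, $\tau$ is regular. We take $P=1$, so that $\ZC_k(V_P,P)$ is a point.}

Then $E=V^\tau$, $N=W^\tau$ and $\langle\chi,\eta\rangle_\tau=\tilde\chi(\tau)$. The component $\XC$ is $(\ZC_k^\tau)_{\max}$, by~\cite[\S2]{regular}. So Theorem~\ref{A} is a special case of Theorem~\ref{C}.

\subsection{The parameter}
Fix $L\in\BC$. For a linear form $\beta$ on the space of $\tau$-stable parameters, put $m_\beta=\sum|\tilde\chi(\tau)|^2$, the sum being over the $\chi\in\Irr(W_L)^\tau$ such that $c_\chi$ restricts to $\beta$. Apply Corollary~\ref{coro:parameter} at a parameter where these finitely many forms take distinct values. It shows that the $m_\beta$ are non-negative integers with sum $e_L$.

List the forms as $\beta_0,\dots,\beta_{e_L-1}$, repeating each $\beta$ exactly $m_\beta$ times, in the same order along each $W^\tau$-orbit of $\BC$. Put
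$$\lambda(k)_{L,i}=\beta_i(k)/e_L.$$
By Corollary~\ref{coro:parameter}, we may take $l=\lambda(k)$ for every $\tau$-stable $k$. This proves Theorem~\ref{D}(a). If $\XC$ is normal, then $\nu$ is an isomorphism, and (b) follows from Theorem~\ref{C}.

\subsection{Normality}
Consider the restriction map
$$\operatorname{res}:\C[V\times V^*]^W\longrightarrow\C[V^\tau\times V^{*\tau}]^{W^\tau}.$$

\begin{prop}\label{prop:criterion}
The variety $(\ZC_k^\tau)_{\max}$ is normal for all $\tau$-stable $k$ if and only if $\operatorname{res}$ is surjective.
\end{prop}

\begin{proof}
Normality is equivalent to the surjectivity of $\nu^*$. By Lemma~\ref{lem:j}(c), $\operatorname{res}$ is the associated graded map of $\nu^*$. For $k=0$ the two maps coincide.
\end{proof}

\begin{prop}\label{prop:surjective}
The map $\operatorname{res}$ is surjective in each of the following cases:
\begin{itemize}
\item[(a)] $\dim V^\tau\le1$;
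\item[(b)] $W=G(m,e,n)$ and $\tau\in\Cx\cdot G(m,1,n)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $\dim V^\tau=1$, the target is generated by $xy$, $\C[V^\tau]^{W^\tau}$ and $\C[V^{*\tau}]^{W^\tau}$. The first is $\operatorname{res}(\eu)$. The other two are restrictions of $\C[V]^W$ and $\C[V^*]^W$, by Springer's theorem~\cite[Theo.~4.2 and~6.4]{springer}. If $V^\tau=0$, there is nothing to prove.

(b) Write $\tau=\zeta^{-1}g$ with $g\in G(m,1,n)$. Let $\ell$ be the order of $\zeta^m$, and let $r=\dim V^\tau$, which we may assume positive. The space $V^\tau$ has a basis of vectors supported on distinct cycles of $g$. The coordinates of a regular vector have pairwise distinct $m$-th powers. So each of these $r$ cycles has length $\ell$, and $n\in\{r\ell,r\ell+1\}$. After conjugating by $G(m,1,n)$, the space $V^\tau\times V^{*\tau}$ is parametrized by
$$x_{i,t}=\zeta^tX_i,\qquad y_{i,t}=\zeta^{-t}Y_i\qquad(1\le i\le r,\ 0\le t<\ell),$$
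the remaining pair of coordinates, if any, being zero.

The group $\mu_{m\ell}$ is generated by $\mu_m$ and $\zeta$. Using scalars and $g$ on the $i$-th cycle, we see that multiplication of $X_i$ by $\omega\in\mu_{m\ell}$ is induced by an element of $G(m,1,n)$ whose non-zero entries have product $\omega^\ell$. We may also permute the cycles. Hence $W^\tau$ contains $G(m\ell,e,r)$ if $n=r\ell$. It contains $G(m\ell,1,r)$ if $n=r\ell+1$, since the last coordinate can be used to correct the product.

For $0\le c<m$, let $R_c\subset\C[X,Y]$ be spanned by the $X^aY^b$ with $a-b\equiv c\bmod m$. Let $R_c'$ be spanned by those with $a-b\equiv\ell c\bmod m\ell$. The $W^\tau$-invariants lie in the sum of the spaces of symmetric tensors $\mathrm S^r(R_c')$. Here $c$ runs over the multiples of $m/e$ if $n=r\ell$, and $c=0$ otherwise. Fix such a $c$.

For $f\in R_c$, the product $\prod_{s=1}^nf(x_s,y_s)$ is $W$-invariant. Its restriction is $f(0)^{n-r\ell}\,\pi(f)^{\otimes r}$, where
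$$\pi(f)=\prod_{t=0}^{\ell-1}f(\zeta^tX,\zeta^{-t}Y).$$
For $\alpha,\beta\in R_0'$, we have $\pi(\alpha)=\alpha^\ell$ and, if $c>0$,
$$\pi(\alpha X^c+\beta Y^{m-c})=\zeta^{c\ell(\ell-1)/2}\bigl(\alpha^\ell X^{\ell c}-(-\beta)^\ell Y^{\ell(m-c)}\bigr).$$
For $c>0$, the $R_0'$-module $R_c'$ is generated by $X^{\ell c}$ and $Y^{\ell(m-c)}$.

Now work modulo the terms of total degree greater than some $d$. Every element of $R_0'$ with non-zero constant term is then an $\ell$-th power. So a Zariski dense set of elements $F$ of the truncation of $R_c'$ are of the form $\pi(f)$, with $f(0)\neq0$ if $c=0$. The corresponding tensors $F^{\otimes r}$ span the truncation of $\mathrm S^r(R_c')$. The image of $\operatorname{res}$ is graded and $d$ is arbitrary, so this image contains $\mathrm S^r(R_c')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(c)]
We use Proposition~\ref{prop:criterion}. The summand $V^W$ plays no role, and the orbits of $\tau$ on the irreducible factors can be treated separately. If $\tau$ permutes $(V_1,W_1),\dots,(V_s,W_s)$ cyclically, projection to the first factor identifies the fixed points of $\tau$ with those of $\tau^s$ on $(V_1,W_1)$. So we may assume that $W$ is irreducible. If $\dim V\le2$, then $\tau=1$ or Proposition~\ref{prop:surjective}(a) applies.

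Let $\dim V\ge3$. We use the known normalizers~\cite[Prop.~3.13]{spetses}. If $W$ is a symmetric group or some $G(m,e,n)$ outside the list, they show that Proposition~\ref{prop:surjective}(b) applies (for a symmetric group, after adding a trivial summand).

The remaining groups are $G_{23}$, $G_{24}$, $G_{26}$, $G_{27}$, $G_{29}$ and $G_{34}$, whose normalizer is $\Cx W$. Their degrees are
\begin{gather*}
(2,6,10),\quad(4,6,14),\quad(6,12,18),\quad(6,12,30),\\
(4,8,12,20),\quad(6,12,18,24,30,42).
\end{gather*}
Write $\tau=\zeta^{-1}w$, with $w\in W$ and $\zeta$ of order $d$. By regularity, $\dim V^\tau$ is both the number of degrees and the number of codegrees divisible by $d$~\cite[Chap.~11]{LT}. If $d$ divides two degrees, it divides all of them, and then $\tau=1$. The only exceptions are $d=4,12$ for $G_{34}$. These divide two degrees but four of the codegrees $0,12,18,24,30,36$, so they do not occur. Thus $\tau=1$ or $\dim V^\tau\le1$.
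\end{proof}

For the eleven groups left out, the same reduction leaves finitely many $\tau$ with $\dim V^\tau\ge2$. For each of them, Conjecture~5.1 of~\cite{regular} is equivalent to the surjectivity of $\operatorname{res}$. By Noether's bound, this can be tested in degrees at most $|W^\tau|$. We have not carried out these computations.

\section{Complements}

\subsection{Roots of unity}
Let $\zeta$ be a primitive $d$-th root of unity, and let $w\in W$ have a regular eigenvector with eigenvalue $\zeta$. For $\tau=\zeta^{-1}w$, we have $\ZC_k^\tau=\ZC_k^{\mu_d}$, $W^\tau=C_W(w)$ and $|\tilde\chi(\tau)|=|\chi(w)|$. So we obtain the statement conjectured in~\cite[\S5.B]{regular}, with an interpretation of the sum.

\begin{coro}
For $p\in\ZC_k^{\Cx}$,
$$\sum_{\chi\in\FG_p}|\chi(w)|^2=\sum_{\substack{\psi\in\Irr(C_W(w))\\ \nu(\varphi_{\lambda(k)}(\psi))=p}}\psi(1)^2.$$
This integer is non-zero if and only if $p\in(\ZC_k^{\mu_d})_{\max}$.
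\end{coro}

\begin{exemple}
Let $W=\mathfrak S_d$ with $d\geq 2$, and let $w$ be a $d$-cycle. The characters not vanishing at $w$ are the exterior powers of the reflection representation, and they take the value $\pm1$ there. For the $i$-th one, $c_\chi(k)=d((d-1-i)k_0+ik_1)$. Hence $(\ZC_k^{\mu_d})_{\max}$ is the Calogero-Moser space of $\mu_d$ with parameter $\lambda(k)_i=(d-1-i)k_0+ik_1$.
\end{exemple}

\subsection{The stabilizer of the cuspidal point}
The conjecture in~\cite{auto} is stated with the whole relative Weyl group $\Sigma/P$. It cannot hold in that form in general.

\begin{exemple}\label{ex:d5}
Let $W=G(2,2,5)$ with $k_0\ne k_1$, and let $\tau=\zeta^{-1}(1,2,3)$ with $\zeta$ of order $3$. Then $E=V^\tau$ is a line, $\Sigma/P=\mu_6$, and $P=G(2,2,2)\simeq\mu_2\times\mu_2$ acts on the last two coordinates. The space $\ZC_k(V_P,P)$ is the square of the surface~\eqref{eq:cyclic} with $e=2$, and $\tau$ has exactly four fixed points on it.

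The element $\operatorname{diag}(-1,-1,-1,1,-1)$ of $\Sigma$ exchanges the two factors. So if $q$ is one of the two non-diagonal fixed points, then $N=\mu_3$. By Theorem~\ref{B}, the $\Cx$-action on the normalization of $\XC$ has kernel $\mu_3$. On any Calogero-Moser space of $(E,\mu_6)$, this kernel is $\mu_6$.
\end{exemple}

\begin{thebibliography}{BMM}
\bibitem[Bel]{bellamy} G.~Bellamy, \emph{Cuspidal representations of rational Cherednik algebras at $t=0$}, Math. Z. \textbf{269} (2011).
\bibitem[BMS]{BMS} G.~Bellamy, R.~Maksimau and T.~Schedler, \emph{Singularities in Calogero--Moser varieties}, arXiv:2505.13779.
\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14} (2009).
\bibitem[Bo1]{regular} C.~Bonnaf\'e, \emph{Regular automorphisms and Calogero-Moser families}, arXiv:2112.13685.
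\bibitem[Bo2]{auto} C.~Bonnaf\'e, \emph{Automorphisms and symplectic leaves of Calogero-Moser spaces}, arXiv:2112.12405.
\bibitem[Bo3]{unip} C.~Bonnaf\'e, \emph{Calogero-Moser spaces vs unipotent representations}, arXiv:2112.13684.
\bibitem[BoM]{BM} C.~Bonnaf\'e and R.~Maksimau, \emph{Fixed points in smooth Calogero-Moser spaces}, Ann. Inst. Fourier \textbf{71} (2021), 643--678.
\bibitem[BoR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cherednik algebras and Calogero-Moser cells}, arXiv:1708.09764 (numbering as cited in~\cite{regular}).
\bibitem[BMM]{spetses} M.~Brou\'e, G.~Malle and J.~Michel, \emph{Towards spetses I}, Transform. Groups \textbf{4} (1999).
\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.
\bibitem[Gor]{gordon} I.~Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003).
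\bibitem[Kal]{kaledin} D.~Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. \textbf{264} (2009).
\bibitem[LT]{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.
\bibitem[Los]{losev} I.~Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. \textbf{18} (2012).
\bibitem[Spr]{springer} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974).
\end{thebibliography}

\end{document}
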